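\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\acts}{\curvearrowright}

\begin{document}
\title[Cohomology of Lamperti representations]{Lamperti Representations, Kazhdan Groups, and Cohomology at a Prescribed Set of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how the first cohomology of a Lamperti representation of a countable Kazhdan group can depend on the exponent. A nonsingular action gives a representation on $L_p$ for each $1<p<\infty$, and Marrakchi and de la Salle asked whether the exponents with nonzero cohomology form a half-line. We prove that the sets which occur are exactly the $F_\sigma$ sets with infimum larger than $2$. Even an ergodic measure-preserving action can have cohomology at a single exponent. Our groups also answer a second question of the same authors: for a dense set of $p>2$, there is a Kazhdan group which acts on $L_p$ without a fixed point, although every action on $L_p$ with measure-preserving linear part has one. The proofs combine an action of an elementary matrix group on finite configurations with an averaging argument for cocycles.
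\end{abstract}

\maketitle

\section{Introduction}

The study of affine isometric actions on $L_p$-spaces grew out of Kazhdan's property (T), which for a countable group means that every such action on a Hilbert space has a fixed point \cite{BHV}. Bader, Furman, Gelander and Monod \cite{BFGM} extended this fixed point property to $1<p<2+\varepsilon$, where the part above $2$ is due to Fisher and Margulis. For large $p$ it may fail, as Pansu \cite{Pa} showed for $\mathrm{Sp}(n,1)$ and Yu \cite{Yu} for infinite hyperbolic groups. Chatterji, Dru\c tu and Haglund \cite{CDH} asked whether failure at one exponent forces failure at all larger ones. Czuro\'n \cite{Cz} and Lavy and Olivier \cite{LO} treated $\ell_p$-spaces. Marrakchi and de la Salle then settled the question by the following result.

\medskip
\noindent\textbf{Theorem A} (\cite{MS}). \emph{Let $0<p<q<\infty$ and let $\alpha$ be an affine isometric action of a countable group $G$ on an $L_p$-space. There is an affine isometric action $\alpha'$ on an $L_q$-space, whose linear part comes from a measure-preserving action, such that $\|\alpha'(g)0\|_q^q=\|\alpha(g)0\|_p^p$ for all $g\in G$.}
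\medskip

The linear part of $\alpha'$ is not that of $\alpha$. To describe what happens when it is kept, let $G\acts(X,\mu)$ be a nonsingular action on a standard $\sigma$-finite measure space. Its \emph{Lamperti representations} on $L_p(X)$ are
\[
\pi_p(g)f=\Big(\frac{dg_*\mu}{d\mu}\Big)^{1/p}f\circ g^{-1}.
\]
We put
\[
\Sigma(G\acts X)=\{p\in(1,\infty):H^1(G,\pi_p)\neq0\}.
\]
Thus $p\in\Sigma(G\acts X)$ when some affine action with linear part $\pi_p$ has no fixed point. Let $H^1_\sharp(G,\pi_p)$ consist of the classes of cocycles $g\mapsto\pi_p(g)f-f$, where $f$ is measurable but not necessarily in $L_p$.

\medskip
\noindent\textbf{Theorem B} (\cite{MS}). \emph{If $1\le p<q<\infty$ and $H^1_\sharp(G,\pi_p)\ne0$, then $H^1_\sharp(G,\pi_q)\neq0$.}
\medskip

Marrakchi and de la Salle ask in \cite[Section 4]{MS} whether Theorem B holds with $H^1$ in place of $H^1_\sharp$. In \cite[Section 3]{MS} they ask whether Theorem A holds for $q=p$. The purpose of this paper is to answer both questions negatively, for finitely generated Kazhdan groups, and to describe all the sets $\Sigma(G\acts X)$ for such groups.

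Fix integers $a\ge2$ and $b>a^2$, and let
\[
p_0=\frac{\log b}{\log a}>2 .
\]
These numbers are dense in $(2,\infty)$. The following is our main result.

\begin{thm}\label{main}
There is a finitely generated Kazhdan group $G=G_{a,b}$ with the following properties.
\begin{enumerate}
\item[(i)] For every nonsingular action, $\Sigma(G\acts X)$ is an $F_\sigma$ subset of $[p_0,\infty)$.
\item[(ii)] Every $F_\sigma$ subset of $[p_0,\infty)$ equals $\Sigma(G\acts X)$ for some ergodic nonsingular action.
\end{enumerate}
\end{thm}

For instance, the set may be a point, a Cantor set, or the set of rationals above $p_0$. Letting the group vary, we get a complete description.

\begin{cor}\label{all}
A set $F\subset(1,\infty)$ equals $\Sigma(G\acts X)$ for some nonsingular action of a countable Kazhdan group if and only if $F$ is an $F_\sigma$ set and $\inf F>2$, where $\inf\emptyset=\infty$.
\end{cor}

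Our second result concerns measure-preserving actions, for which the formula defining $\pi_p$ does not involve $p$.

\begin{thm}\label{mp}
The same group $G=G_{a,b}$ has the following properties.
\begin{enumerate}
\item[(i)] Every nonempty interval contained in $(p_0,\infty)$, in particular every singleton, equals $\Sigma(G\acts X)$ for some ergodic action preserving a $\sigma$-finite measure.
\item[(ii)] $G$ has an affine isometric action on an $L_{p_0}$-space without a fixed point. Every affine isometric action on an $L_{p_0}$-space whose linear part comes from a measure-preserving action has a fixed point.
\end{enumerate}
\end{thm}

\begin{remark}
By Theorem \ref{mp}(ii), the case $q=p$ of Theorem A fails even if one asks only that $\alpha'$ be unbounded when $\alpha$ is. We do not claim that $G_{a,b}$ is finitely presented, and the actions we construct are not faithful.
\end{remark}

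Our approach is to take $G=M\rtimes\Lambda$, where $\Lambda$ is an elementary matrix group and $M$ is a cyclic $\Z[\Lambda]$-module. For suitable actions, cohomology classes of $G$ correspond to $L_p$ solutions of a fixed finite list of linear equations. These equations can encode any sequence of polynomials in $b^{1/p}$ with dyadic coefficients. One of them also forces a solution to contain $b^n$ disjoint copies of itself, scaled by $a^{-n}$, and this gives property (T). Here we adapt the smoothing argument from the metric cotype inequality of Mendel and Naor \cite{MN}, and we compare nearest fixed points in the manner of Shalom \cite{Sh} and Mimura \cite{Mi}. The role of $F_\sigma$ sets parallels the classical description of point spectra of operators \cite{DF}.

The paper is organized as follows. Section \ref{pre} collects known fixed point theorems and proves that $\Sigma(G\acts X)$ is an $F_\sigma$ set. The group is constructed in Section \ref{cons}, and the relevant cohomology is computed in Section \ref{coh}. Section \ref{fix} establishes the fixed point properties. The main results are proved in Section \ref{proofs}.

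All spaces are real. The complex versions of the statements follow by taking real and imaginary parts. We write $[b]=\{1,\dots,b\}$, and $[b]^*$ for the set of finite words in $[b]$.

\section{Preliminaries and a technical lemma}\label{pre}

\subsection{Fixed point theorems}
A cocycle for $\pi$ is a map $\gamma$ with $\gamma(gh)=\gamma(g)+\pi(g)\gamma(h)$. For $1<p<\infty$, a group of affine isometries of $L_p$ with a bounded orbit fixes the circumcentre of that orbit. We use two further results.

\begin{prop}[\cite{BFGM}]\label{bfgm}
Let $G$ be a countable Kazhdan group.
\begin{enumerate}
\item[(i)] For an isometric linear representation on $L_p$, $1<p<\infty$, the quotient by the subspace of invariant vectors does not almost have invariant vectors.
\item[(ii)] There is $\varepsilon>0$ such that every affine isometric action of $G$ on an $L_p$-space, $1<p<2+\varepsilon$, has a fixed point.
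\end{enumerate}
\end{prop}

For a unital ring $R$, the group $\mathrm{EL}_4(R)$ is generated by the elementary matrices $E_{ij}(r)$, $i\ne j$, $r\in R$. It is finitely generated if $R$ is.

\begin{prop}[Mimura \cite{Mi}]\label{mim}
Let $R$ be a finitely generated unital associative ring, not necessarily commutative. Every affine isometric action of $\mathrm{EL}_4(R)$ on an $L_p$-space, $1<p<\infty$, has a fixed point.
\end{prop}

The case $p=2$ is due to Ershov and Jaikin-Zapirain \cite{EJ}.

\subsection{Harmonic cocycles}
The first step of the next proof, the choice of a harmonic representative, appears in \cite{MS}.

\begin{lem}\label{fsigma}
If $G$ is a countable Kazhdan group, then $\Sigma(G\acts X)$ is an $F_\sigma$ set.
\end{lem}

\begin{proof}
Replacing $\mu$ by an equivalent measure, we may assume that it is a probability. Let $S$ be a finite symmetric generating set containing the identity. Call a cocycle $\gamma$ \emph{harmonic} if $\sum_{s\in S}\gamma(s)=0$, and put $P=|S|^{-1}\sum_s\pi_p(s)$.

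By strict convexity, the vectors fixed by $P$ or by its adjoint are $G$-invariant. The mean ergodic theorem then gives $L_p=L_p^G\oplus L'$, where $L'$ is the closed span of the vectors $\pi_p(g)f-f$. By Proposition \ref{bfgm}(i) and uniform convexity, $\|P|_{L'}\|<1$. For every cocycle,
\[
\gamma(s)+\gamma(s^{-1})=(1-\pi_p(s))\gamma(s^{-1})\in L'.
\]
Hence $|S|^{-1}\sum_s\gamma(s)=(1-P)f$ for some $f$, and $\gamma(g)+\pi_p(g)f-f$ is harmonic. A harmonic coboundary is zero. So $p\in\Sigma(G\acts X)$ if and only if $\pi_p$ has a nonzero harmonic cocycle.

Choose a sequence of $S$-tuples $\varphi_j=(\varphi_{j,s})$ of bounded functions which separates the points of $L_1(X)^S$ and is closed under integer multiples. Let $K_{j,k}$ be the set of $p\in[1+1/k,k]$ for which there is a harmonic cocycle with
\[
\max_{s\in S}\|\gamma(s)\|_p\le1,\qquad\sum_{s\in S}\int\gamma(s)\varphi_{j,s}\,d\mu\ge1 .
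\]
The union of these sets is $\Sigma(G\acts X)$. We show that each is closed.

Let $p_n\in K_{j,k}$ tend to $p$, with cocycles $\gamma_n$. Along a subsequence, $\gamma_n(g)\to\gamma(g)$ weakly in $L_{1+1/k}$ for every $g$. For $1\le r<p$, the norm $\|\gamma(g)\|_r$ is at most the word length of $g$. The same bound therefore holds for $r=p$. The linear conditions pass to the limit. To verify the cocycle identity, test it against a bounded function $\varphi$ supported where $dg_*\mu/d\mu$ and its reciprocal are bounded. With primes denoting conjugate exponents, $\pi_{p_n'}(g^{-1})\varphi\to\pi_{p'}(g^{-1})\varphi$ uniformly, so this identity also passes to the limit. Thus $p\in K_{j,k}$.
\end{proof}

\section{Construction of the group}\label{cons}

\subsection{Systems and their solutions}
Consider the finitely many letters
\[
s_1,\dots,s_b,\qquad c_1,\dots,c_b,\qquad o,\qquad t,\qquad d_k^+,\ d_k^-,\ d_k^0\quad(1\le k\le6).
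\]
Let $\A$ be the free unital ring on these letters and their starred copies, with the natural involution. A \emph{word} is a monomial of $\A$. For $u\in[b]^n$ we write $s_u=s_{u_1}\cdots s_{u_n}$.

\begin{defi}
A \emph{system} is a standard $\sigma$-finite measure space $(Y,\nu)$ together with a nonsingular Borel partial bijection of $Y$ for each letter. Starred letters act by the inverse maps. We require that
\begin{enumerate}
\item[(S1)] the maps $s_i$ are defined everywhere and have disjoint ranges;
\item[(S2)] for any two distinct points of $Y$, some word is defined at exactly one of them.
\end{enumerate}
\end{defi}

The letters generate a countable nonsingular equivalence relation, whose classes we call orbits. Let $D$ be its Radon--Nikodym cocycle \cite{FM}. Each $r\in\A$ acts on the finitely supported functions on $Y$ by an integer matrix $(r(y',y))$. It acts on $L_q(Y)$ by
\[
(rf)(y')=\sum_y r(y',y)D(y',y)^{1/q}f(y),
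\]
where $D$ is normalized so that each letter is isometric on the functions supported in its domain. This operator depends only on the matrix of $r$.

Let $\cP$ be the set of $r\in\A$ whose matrix in \emph{every} system is that of a partial bijection. It contains $0$ and all words, and is closed under products and adjoints. Call $e\in\cP$ a \emph{projection} if its matrix is always diagonal. In a given system, $e$ is then the indicator of a set $U_e\subset Y$. Products and complements of the elements $w^*w$, with $w$ a word, are projections. By (S2), any point of a finite subset of $Y$ can thus be separated from the others by a set $U_e$.

A \emph{solution} in $L_q(Y)$ is a function annihilated by the elements
\begin{equation}\label{eqs}
o-o^*o,\qquad as_i^*-1\ \ (i\in[b]),\qquad\Delta=\sum_{k=1}^6\big(d_k^+-d_k^--(c_1+\dots+c_b)d_k^0\big).
\end{equation}

\subsection{The action on configurations}
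Put $R=\A/2\A$ and $\Lambda=\mathrm{EL}_4(R)$. Given a system and an orbit $O$, let $V_O$ be the $R$-module of finitely supported functions $O\to\F_2$. Define
\[
X=\bigsqcup_O\big(V_O^4\setminus\{0\}\big).
\]
We regard $v=(v_1,\dots,v_4)\in X$ as a nonempty finite subset of $Y\times[4]$ lying over one orbit. This makes $X$ a standard Borel space. The group $\Lambda$ acts linearly on each $V_O^4$: the matrix $E_{ij}(r)$ adds $rv_j$ to $v_i$.

Using a Borel order on $Y$, choose a point $\theta(v)\in Y$ in the projection of $v$. The map $\theta$ is countable-to-one. Define
\[
\mu(B)=\int_Y\#\big(B\cap\theta^{-1}(y)\big)\,d\nu(y).
\]
By the Lusin--Novikov theorem, $X$ is a countable union of Borel sets on which $\theta$ is injective, and on each of them $\theta$ carries $\mu$ to $\nu$. Since $\theta(\lambda v)$ and $\theta(v)$ lie in the same orbit, the action of $\Lambda$ is nonsingular, with Radon--Nikodym cocycle $D(\theta(\lambda v),\theta(v))$. In particular, $\Lambda$ preserves $\mu$ if all the letters preserve $\nu$.

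If $0\ne w\in V_O$, then $Rw=V_O$: isolate a point of $w$ by a projection, move it by words, and take sums. So when $v_j\neq0$, elementary matrices can change each other coordinate of $v$ arbitrarily. It follows that $\Lambda$ is transitive on $V_O^4\setminus\{0\}$. Hence $\Lambda\acts X$ is ergodic whenever the orbit relation on $Y$ is.

The one-point configurations $\{(y,i)\}$ form four copies of $Y$ in $X$. Let $\iota_i:L_q(Y)\to L_q(X)$, $i\in[4]$, be the corresponding isometries. For $r\in\cP$ put
\[
W_{ij}(r)=E_{ij}(r)E_{ji}(r^*)E_{ij}(r).
\]
A computation modulo $2$ shows that $W_{ij}(r)$ exchanges $(y,j)$ and $(ry,i)$ for $y$ in the domain of $r$, and fixes the other points of $Y\times[4]$. Omitting $\pi_q$ from the notation, we obtain, for distinct $i,j,k$,
\begin{equation}\label{W}
\begin{aligned}
W_{ij}(r)\iota_jh&=\iota_i(rh)+\iota_j((1-r^*r)h),\\
W_{ij}(r)\iota_ih&=\iota_j(r^*h)+\iota_i((1-rr^*)h),\qquad W_{ij}(r)\iota_kh=\iota_kh .
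\end{aligned}
\end{equation}
In particular, by (S1),
\begin{equation}\label{merge}
W_{ki}(s_1)W_{kj}(s_2)(\iota_ih+\iota_jh')=\iota_k(s_1h+s_2h').
\end{equation}

\subsection{The module}
Let $\mathcal T$ be the set of triples consisting of a system (up to isomorphism), an exponent $q\in(1,\infty)$ and a solution $f\in L_q(Y)$. The group $\Lambda$ acts on the product $\prod_{\mathcal T}L_q(X)$. For $r\in\A$, let $\iota_i[r]$ denote the family $(\iota_i(rf))_{\mathcal T}$ in this product. Define
\[
x=\iota_1[1]-\iota_2[1],\qquad M=\Z[\Lambda]x,\qquad G=M\rtimes\Lambda .
\]
The group $G$ is generated by $x$ and $\Lambda$, so it is finitely generated. By \eqref{W}, we have $W_{12}(1)x=-x$, and for $r\in\cP$,
\begin{align}
W_{31}(r)x-x&=\iota_3[r]-\iota_1[r^*r],\label{id1}\\
W_{31}(r)x-W_{41}(r)x&=\iota_3[r]-\iota_4[r],\label{id2}\\
W_{31}(r)x-W_{31}(r^*r)x&=\iota_3[r-r^*r].\label{id3}
\end{align}

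\section{Cohomology of the configuration actions}\label{coh}

Fix a system and an exponent $1<q<\infty$. We let $G$ act on $X$ through its quotient $\Lambda$.

\begin{lem}\label{vanish}
Let $e$ be a projection and $i\ne j$. If $\xi\in L_q(X)$ is fixed by $E_{ij}(re)$ for all $r\in R$, then $\xi=0$ almost everywhere on $\{v:ev_j\ne0\}$.
\end{lem}

\begin{proof}
On this set the map $v\mapsto v_j$ is countable-to-one. It is therefore enough to prove that $\xi$ vanishes on a Borel subset $B$ on which the map is injective. The sets $E_{ij}(s_ue)B$, $u\in[b]^n$, are pairwise disjoint. Indeed, if $E_{ij}(s_ue)v=E_{ij}(s_{u'}e)v'$, then $v_j=v_j'$, so $v=v'$. Hence $s_uev_j=s_{u'}ev_j$, and $u=u'$ by (S1). Invariance now gives $b^n\int_B|\xi|^q\,d\mu\le\|\xi\|_q^q$ for every $n$.
\end{proof}

\begin{prop}\label{cohom}
We have $q\in\Sigma(G\acts X)$ if and only if the system has a nonzero solution in $L_q(Y)$.
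\end{prop}

\begin{proof}
Since $M$ acts trivially on $X$, the restriction of a cocycle to $M$ is a $\Lambda$-equivariant homomorphism $\Phi:M\to L_q(X)$. Every such $\Phi$ extends to the cocycle $(m,\lambda)\mapsto\Phi(m)$. Coboundaries vanish on $M$. A cocycle which vanishes on $M$ comes from $\Lambda$, and is a coboundary by Proposition \ref{mim}. Thus $q\in\Sigma(G\acts X)$ if and only if there is a nonzero $\Phi$.

A nonzero solution gives a nonzero $\Phi$, namely the corresponding coordinate projection. Conversely, let $\Phi\ne0$ and put $\xi=\Phi(x)\ne0$. The element $x$ is fixed by $E_{13}(R)$ and $E_{14}(R)$. By Lemma \ref{vanish},
\begin{equation}\label{supp}
\xi(v)=0\quad\text{for almost every $v$ with }v_3\ne0\text{ or }v_4\neq0 .
\end{equation}

We claim that $\x i$ is supported on one-point configurations. Let $e$ be a projection and $W=W_{31}(e)$, an involution. By \eqref{id1}, the element $Wx-x=\iota_3[e]-\iota_1[e]$ is fixed by $E_{41}(R(1-e))$ and $E_{42}(R)$. Lemma \ref{vanish} shows that $\pi_q(W)\xi-\xi$ vanishes almost everywhere on
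\[
\{v:(1-e)v_1\ne0\ \text{ or }\ v_2\ne0\}.
\]
If, in addition, $ev_1\ne0$ and $v_3=0$, then $(Wv)_3\ne0$. There $\pi_q(W)\xi$ vanishes by \eqref{supp}, and hence so does $\xi$. Every configuration with at least two points, $v_1\ne0$ and $v_3=v_4=0$ satisfies these conditions for some $e$: choose $U_e$ to contain exactly one point of $v_1$. There are only countably many projections, and the case $v_2\ne0$ is symmetric because $\pi_q(W_{12}(1))\xi=-\xi$. This proves the claim.

The same symmetry now gives $\xi=\iota_1f-\iota_2f$ with $0\neq f\in L_q(Y)$. By \eqref{id2}, \eqref{W} and equivariance,
\[
\Phi(\iota_3[r]-\iota_4[r])=\iota_3(rf)-\iota_4(rf)
\]
for every word $r$, and so by additivity for every $r\in\A$. If $r$ is one of the elements \eqref{eqs}, the argument of $\Phi$ is zero. Hence $f$ is a solution.
\end{proof}

\section{Fixed points up to the critical exponent}\label{fix}

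\begin{thm}\label{fixed}
Let $\alpha$ be an affine isometric action of $G$ on $L_q(\Omega)$, with linear part $\sigma$. Assume that either
\begin{enumerate}
\item[(a)] $2\le q<p_0$, or
\item[(b)] $q=p_0$ and $\sigma$ comes from a measure-preserving action.
\end{enumerate}
Then $\alpha$ has a fixed point. In particular, $G$ has property \emph{(T)}.
\end{thm}

By Proposition \ref{mim}, we may assume that $\Lambda$ fixes the origin. Put $\beta(m)=\alpha(m)0$ for $m\in M$. Then
\begin{equation}\label{beta}
\beta(\lambda m)=\sigma(\lambda)\beta(m),\qquad\beta(m-m')=\beta(m)-\sigma(m-m')\beta(m').
\end{equation}
Let $N_i$ be the group generated by the elements $\iota_i[r-r^*r]$, $r\in\cP$. By \eqref{id3} and \eqref{W}, the groups $N_1,\dots,N_4$ are contained in $M$ and are conjugate under $\Lambda$.

\subsection{An averaging estimate}

\begin{lem}\label{bounded}
For every $m\in N_3$, we have $\|\beta(m)\|_q\le4\|\beta(x)\|_q$.
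\end{lem}

\begin{proof}
Write $m=\iota_3[h]$, where $h=\sum_{l=1}^L\epsilon_l(r_l-r_l^*r_l)$ with $r_l\in\cP$ and $\epsilon_l=\pm1$. Put $r_0=0$. Fix $n\geq1$. For $u\in[b]^n$ and $0\le l\le L$, define
\[
m_u=\iota_3[s_uh],\qquad z_{u,l}=\iota_3[s_u(r_l-r_l^*r_l)s_u^*]\in N_3.
\]
By \eqref{W}, $m_u=W_{31}(s_u)W_{13}(1)m$. Every solution satisfies $a^ns_u^*f=f$, and therefore
\begin{equation}\label{multiple}
m_u=a^n\sum_{l=1}^L\epsilon_lz_{u,l}.
\end{equation}

\emph{Step 1: a random element with small displacement.}
Let $\ell_u$, $u\in[b]^n$, be independent and uniform on $\{0,\dots,L\}$. Put
\[
z=\sum_uz_{u,\ell_u},\qquad r=\sum_us_ur_{\ell_u}s_u^* .
\]
By (S1), $r\in\cP$ and $z=\iota_3[r-r^*r]$. So \eqref{id3} and \eqref{beta} show that, for every outcome,
\begin{equation}\label{two}
\beta(z)=\sigma(g)\beta(x)-\sigma(g')\beta(x)\quad\text{for some }g,g'\in G.
\end{equation}
Define
\[
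\eta_u=\E[\beta(z)\mid\ell_u=0],\qquad\delta_{u,l}=\alpha(z_{u,l})\eta_u-\eta_u\quad(1\le l\le L).
\]
Then $\|\eta_u\|_q\le2\|\beta(x)\|_q$. Since $M$ is abelian and $\alpha$ is affine, $\alpha(z_{u,l})\eta_u=\E[\beta(z)\mid\ell_u=l]$. Hence
\[
\delta_{u,l}=(L+1)\,\E\big[(\mathbf 1_{\ell_u=l}-\mathbf 1_{\ell_u=0})\beta(z)\big].
\]
For fixed $l$, the random variables in parentheses are orthogonal and have second moment $2/(L+1)$. Bessel's inequality gives, pointwise on $\Omega$,
\begin{equation}\label{bessel}
\sum_{u}\sum_{l=1}^L|\delta_{u,l}|^2\le\kappa^2\,\E|\beta(z)|^2,\qquad\kappa^2=2L(L+1).
\end{equation}

\emph{Step 2: some $m_u$ almost fixes $\eta_u$.}
In case (a), let $\Psi(\tau)=\tau^q$. In case (b), let
\[
\Psi(\tau)=\tau^q\quad(0\le\tau\le1),\qquad\Psi(\tau)=1+\tfrac q2(\tau^2-1)\quad(\tau\ge1).
\]
In both cases $\Psi$ is convex and increasing, and $\int\Psi(|\cdot|)$ is $\sigma$-invariant. The function $\Psi(\sqrt\cdot\,)$ is convex and vanishes at $0$, so it is superadditive.

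Put $A=La^n$ and $\rho_u=\alpha(m_u)\eta_u-\eta_u$. Telescoping along \eqref{multiple} expresses $\rho_u$ as a sum of $A$ terms of the form $\pm\sigma(g)\delta_{u,l}$. By convexity, \eqref{bessel}, Jensen's inequality and \eqref{two},
\begin{align*}
\sum_u\int\Psi(|\rho_u|)&\le\sum_{u,l}\int\Psi(A|\delta_{u,l}|)\\
&\le\E\int\Psi(\kappa A|\beta(z)|)\le\int\Psi(2\kappa A|\beta(x)|).
\end{align*}
The right side is $o(b^n)$ as $n\to\infty$. In case (a), this holds because $a^q<b$. In case (b), we have $\Psi(\tau)\le\tau^q$, and $\Psi(\tau)=o(\tau^q)$ at infinity since $q>2$. By dominated convergence the right side is then $o(A^q)$, and $A^q=L^qb^n$. We can thus choose $u=u(n)\in[b]^n$ with $\int\Psi(|\rho_u|)\to0$.

\emph{Step 3: conclusion.}
We have
\[
\beta(m_u)=\rho_u+\big(\eta_u-\sigma(m_u)\eta_u\big),
\]
and the second term has norm at most $4\|\beta(x)\|_q$. In case (a), $\|\beta(m_u)\|_q=\|\beta(m)\|_q$ and $\|\rho_u\|_q\to0$, which proves the lemma. In case (b), $|\beta(m_u)|$ and $|\beta(m)|$ have the same distribution, and $\rho_u\to0$ in measure. Fatou's lemma, applied to distribution functions, gives
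\[
\big\|(|\beta(m)|-\varepsilon)_+\big\|_q\le4\|\beta(x)\|_q
\]
for every $\varepsilon>0$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{fixed}}
If a subgroup $H\subset M$ has a fixed point, its fixed points form a closed convex set. Let $\xi(H)$ be the unique point of smallest norm in this set. Since $\Lambda$ acts linearly and isometrically,
\begin{equation}\label{near}
\xi(\lambda H)=\sigma(\lambda)\xi(H),\qquad\lambda\in\Lambda.
\end{equation}
By Lemma \ref{bounded}, the groups $N_i$ and $N_i+N_j$ have bounded orbits, and hence fixed points. The norms $\|\xi(N_i)\|_q$ are all equal.

For $r\in\cP$, $e=r^*r$ and $s\in\{s_1,s_2\}$, the partial bijections $sr$ and $se$ have the same domain as $r$. Consequently
\[
\iota_k[s(r-e)]=\iota_k[sr-e]-\iota_k[se-e]\in N_k .
\]
So for distinct $i,j,k$, formula \eqref{merge} gives $\lambda\in\Lambda$ with $\lambda(N_i+N_j)\subset N_k$. Therefore
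\[
\|\xi(N_i+N_j)\|_q\le\|\xi(N_k)\|_q=\|\xi(N_i)\|_q .
\]
The point $\xi(N_i+N_j)$ is fixed by $N_i$, so uniqueness forces it to equal $\xi(N_i)$. In the same way it equals $\xi(N_j)$. Thus the four points $\xi(N_i)$ coincide with a single point $\xi$.

If $k\ne j$, the matrix $E_{ij}(r)$ fixes each element of $N_k$. By \eqref{near} it fixes $\xi$. Hence $\xi$ is fixed by $\Lambda$ and by $N_3$. Finally, \eqref{merge} shows that $x$ is conjugate to
\[
\iota_3[s_1-s_2]=\iota_3[s_1-s_1^*s_1]-\iota_3[s_2-s_2^*s_2]\in N_3.
\]
So $\Lambda$ and $N_3$ generate $G$, and $\xi$ is a fixed point of $G$. The case $q=2$ gives property (T) by the Delorme--Guichardet theorem \cite{BHV}.\qed

\section{Proof of the main results}\label{proofs}

\subsection{Encoding a compact set}
We use the following equations, called \emph{gates}, which depend on a parameter $\zeta$:
\[
w=v,\quad 2w=v,\quad w=2v,\quad w=\zeta v,\quad w=v+v',\quad w=v-v'.
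\]
Here $w$ is the output and $v,v'$ are inputs. A \emph{circuit} is a countable set of variables and gates with a distinguished variable $g_0$, subject to three conditions. Every other variable is the output of exactly one gate. It is computed from $g_0$ in finitely many steps. Each variable is used at most twice as an input. For each $\zeta$, the solutions of a circuit therefore form a line, parametrized by $g_0$.

\begin{lem}\label{circuit}
Let $K\subset[1,b]$ be compact, possibly empty. There is a circuit such that, for $\zeta\in[1,b]$ and $1<q<\infty$, its nonzero solutions belong to $\ell_q$ if and only if $\zeta\in K$.
\end{lem}

\begin{proof}
By the Weierstrass theorem, choose $Q_n\in\Z[\zeta]$ and integers $k_n\ge0$ such that $P_n=2^{-k_n}Q_n$ satisfies
\[
\big|P_n(\zeta)-\min\{1,\operatorname{dist}(\zeta,K)\}\big|\le2^{-n},\qquad\zeta\in[1,b].
\]
A finite circuit computes $Q_n(\zeta)v$ from an input $v$; copying gates ensure that no variable is used more than twice. For $\zeta\in[1,b]$, the absolute values of its variables sum to at most $C_n|v|$, for some constant $C_n$. Choose strictly increasing integers $j_n\geq k_n$ with $2^{-j_n}C_n\le2^{-n}$.

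Start with the chain $2g_{j+1}=g_j$, $j\ge0$. Feed a copy of $g_{j_n}$ into the $n$th finite circuit, and then double its output $j_n-k_n$ times. The last variable so obtained equals $P_n(\zeta)g_0$. The absolute values along this doubling chain sum to at most $2|P_n(\zeta)g_0|$. If $\zeta\in K$, the whole solution is therefore in $\ell_1$. If $\zeta\notin K$ and $g_0\ne0$, the numbers $P_n(\zeta)g_0$ do not tend to zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The group is Kazhdan by Theorem \ref{fixed}. Part (i) follows from that theorem, Proposition \ref{bfgm}(ii) and Lemma \ref{fsigma}.

For (ii), let $F\subset[p_0,\infty)$ be an $F_\sigma$ set. Write $F\setminus\{p_0\}=\bigcup_{j\ge1}F_j$, where the sets $F_j\subset(p_0,\infty)$ are compact and possibly empty. Apply Lemma \ref{circuit} to each set $\{b^{1/q}:q\in F_j\}$. Let $J$ be the disjoint union of the resulting sets of variables. Indexing each gate by its output, we can write all the equations as
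\begin{equation}\label{matrix}
(T^+-T^--\zeta T^0)v=0,
\end{equation}
where $T^+,T^-,T^0$ are nonnegative integer matrices on $J$ with row and column sums at most $6$. By K\H onig's edge colouring theorem, which extends to countable graphs by compactness, each of them is a sum of six partial permutation matrices.

Let $I=J\times[b]^*$, with one further point $\star$ if $p_0\in F$. Put $Y=[b]^{\mathbb N}\times I$, with the product of the uniform Bernoulli measure and counting measure. The letters act as follows.
\begin{itemize}
\item $o$ is the odometer on $[b]^{\mathbb N}$, and $c_i$ prefixes the digit $i$. Both leave the coordinate in $I$ unchanged.
\item $t$ is the successor map for an enumeration of $I$ by $\mathbb N$.
\item $d_k^+,d_k^-,d_k^0$ are the partial permutations found above, acting on $J\times\{\emptyset\}$.
\item $s_i(\omega,j,u)=(\omega,j,iu)$ and $s_i(\omega,\star)=(i\omega,\star)$.
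\end{itemize}
Condition (S1) is clear. The domains of the words in the $c_i^*$ and of the powers of $t^*$ give (S2). The maps $o$ and $t$ already generate an ergodic relation, so $G\acts X$ is ergodic.

We now find the solutions in $L_q(Y)$. The first equation of \eqref{eqs} says that $f$ does not depend on $\omega$. On such functions, $c_1+\dots+c_b$ is multiplication by $b^{1/q}$. So $\Delta f=0$ says that $v=(f(j,\emptyset))_{j\in J}$ satisfies \eqref{matrix} with $\zeta=b^{1/q}$. The remaining equations are
\[
f(j,u)=a^{-|u|}f(j,\emptyset),\qquad ab^{-1/q}f(\star)=f(\star).
\]
A nonzero value at $\star$ is possible exactly when $q=p_0\in F$. The rest of $f$ contributes
\begin{equation}\label{tree}
\|v\|_{\ell_q}^q\sum_{n\ge0}(ba^{-q})^n
\end{equation}
to $\|f\|_q^q$. By Lemma \ref{circuit}, this can be finite and nonzero exactly when $q\in\bigcup_jF_j$. Proposition \ref{cohom} gives $\Sigma(G\acts X)=F$.\qed

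\subsection{Proof of Corollary \ref{all}}
Necessity follows from Lemma \ref{fsigma} and Proposition \ref{bfgm}(ii). For sufficiency, take $b=a^2+1$ with $a$ so large that $p_0\le\inf F$, and apply Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{mp}}
Part (ii) follows from Theorem \ref{main}(ii), applied to $\{p_0\}$, and Theorem \ref{fixed}(b).

For (i), let $F\subset(p_0,\infty)$ be a nonempty interval with endpoints $q_-\le q_+$. We choose positive numbers $(\lambda_n)_{n\in\Z}$ such that
\[
\sum_{n\in\Z}2^{nq}\lambda_n<\infty\quad\Longleftrightarrow\quad q\in F.
\]
Namely, take $\lambda_n=2^{-nq_-}$ for $n<0$ and $\lambda_n=2^{-nq_+}$ for $n\ge0$, and divide by $1+n^2$ on each side where the endpoint belongs to $F$. If $q_+=\infty$, take $\lambda_n=2^{-n^2}$ for $n\ge0$.

Let $Y_n$ be a circle of length $\lambda_n$, and put $Y=\big(\bigsqcup_nY_n\big)\times[b]^*$. Set $s_i(y,u)=(y,iu)$. The other letters are defined only where $u=\emptyset$. Let $o$ be an irrational rotation on each circle, and let $t$ be the identity on $Y_0$. Let $d$ map a proper arc of each $Y_n$ isometrically onto an arc of $Y_{n+1}$, these arcs having positive length. Put $d_1^+=dd^*$ and $d_1^-=d_2^-=d$. The remaining letters are empty maps.

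All the letters preserve the measure, the orbit relation is ergodic, and (S1) holds. We check (S2). The words $s_u^*$ separate points with different second coordinates, and they reduce the remaining cases to $u=\emptyset$. Two points of the same circle are separated by the domain of some $do^j$, because the rotation is minimal. If $y,y'$ lie on different circles, choose a word $w$ in $o,d,d^*$ which sends $y$ into $Y_0$. It shifts the index of the circle by a fixed integer, so $tw$ is defined at $y$ and not at $y'$.

A solution is constant on each $Y_n\times\{\emptyset\}$, say with value $f_n$. The equation $\Delta f=0$ reads $f_{n+1}=2f_n$. As in \eqref{tree},
\[
\|f\|_q^q=|f_0|^q\Big(\sum_{n\in\Z}2^{nq}\lambda_n\Big)\Big(\sum_{k\ge0}(ba^{-q})^k\Big).
\]
So there is a nonzero solution in $L_q(Y)$ exactly when $q\in F$. The associated action $G\acts X$ is ergodic and preserves $\mu$, and Proposition \ref{cohom} gives $\Sigma(G\acts X)=F$.\qed

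\end{document}
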